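\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eq}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Exact star products and $\alpha'$-corrections]{Exact star products for the $\alpha'$-corrections to double field theory and their minimal odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

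\begin{abstract}
The bilinear form and the C-bracket of double field theory (DFT) receive corrections in $\alpha'$. Deser reproduced them to first order, for a constant Poisson tensor and without fluxes, by a modified Moyal--Weyl commutator on the Drinfel'd double. We obtain them without remainder as graded commutators of an associative star product, for every Courant algebroid over a $d$-dimensional chart, with arbitrary anchor and fluxes. The construction adjoins $d^2$ odd coordinates. We prove that this number is optimal for surjective anchor, among all associative star products and already at first order in $\alpha'$. In particular, for $d\geq2$ no associative star product on the Drinfel'd double of $(TM,T^*M)$ gives the corrections. We conclude by determining which elements of the Atiyah algebra survive the deformation.
\end{abstract}

\maketitle

\section{Introduction: Corrected brackets and associativity}
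A closed string on a torus carries both momentum and winding. DFT treats the two symmetrically by letting its fields depend on coordinates $X^M=(x^i,\tilde x_i)$. Capital indices are contracted with the $O(d,d)$-invariant metric $\eta$, and any two fields obey the strong constraint $\partial^M\phi\,\partial_M\psi=0$. This paper asks whether the $\alpha'$-corrected gauge algebra of the theory comes from a deformation quantization, and how large the quantized space has to be.

\subsection{The corrected bilinear form and C-bracket}
For generalized vectors $V,W$, the bilinear form and the Dorfman product are
\eq{
\langle V,W\rangle&=V^PW_P\;,\\
(V\circ W)^K&=V^P\partial_PW^K-W^P\partial_PV^K+W^P\partial^KV_P\;.
}
The C-bracket is $[V,W]_C=\frac12(V\circ W-W\circ V)$. Hohm, Siegel and Zwiebach \cite{HSZ,HZ} found the deformation
\eq{\label{HSZ}
\langle V,W\rangle_{\alpha'}&=\langle V,W\rangle-\alpha'\,\partial_PV^Q\partial_QW^P\;,\\
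(V\circ_{\alpha'}W)^K&=(V\circ W)^K-\alpha'\,\partial^K\partial_QV^P\partial_PW^Q\;.
}
The corrected C-bracket $[V,W]_{\alpha'}$ is the skew part of $\circ_{\alpha'}$. This deformation is exact: it is consistent without terms of higher order.

\subsection{Star products and $\alpha'$-deformations}
The undeformed operations are iterated Poisson brackets on the Drinfel'd double $T^*\Pi A$ of a Lie bialgebroid, built with an odd function $\theta$ \cite{Roy,DS}. Deser \cite{D1,D2} proposed to obtain \eqref{HSZ} by passing to star-commutators with parameter $t=\alpha'$. He verified this up to $\mathcal O(\alpha'^2)$ for $A=TM$, a constant Poisson tensor and vanishing fluxes. His bracket uses a bivector with parity-odd terms and a special sign rule.

A different explanation enlarges the generalized tangent space and identifies the new components of $V$ with its first derivatives. This idea is due to Bedoya, Marqu\'es and N\'u\~nez \cite{BMN} and, with structure algebra $\gl_d$, to Coimbra, Minasian, Triendl and Waldram \cite{CMTW}. A counterpart for vertex algebroids appears in Bressler's work \cite{Br}. Deser, Heller and S\"amann \cite{DHS} put it in graded form and related it to the deformed bracket of \cite{D1}. In this approach the new odd coordinates have brackets of order $\alpha'$, so the cubic term of $\theta$ that generates their Lie bracket has a pole at $\alpha'=0$. Associative quantizations of the graded manifold of a Courant algebroid were studied in \cite{GMX,HOS}, in connection with Dirac generating operators and the dilaton.

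We prove the following.
\begin{enumerate}
\item For every Courant algebroid $E$ over a chart, a Moyal--Weyl product with $t=\alpha'$ gives the corrected operations exactly. The lifts of sections are linear in $\alpha'$, and the generating function does not depend on $\alpha'$ (Theorem \ref{main}).
\item If the anchor vanishes nowhere, there is an associative star product in the string length $l_s=\sqrt{\alpha'}$ for which the two identities of \cite{D2} hold without remainder, with the \emph{uncorrected} functions $V$, $W$ and $\theta$ (Theorem \ref{plain}).
\item If the anchor has constant rank $r$ and the chart is adapted to its image, the least possible number of odd coordinates is $\rk E+r^2$ (Theorem \ref{bound}).
\end{enumerate}
The first result combines the identification of \cite{BMN,CMTW} with the Wakimoto realization of $\gl_d$, which removes the pole. The third shows that an enlargement of this size is forced by associativity, whatever star product and lifts are chosen. We know of no earlier lower bound of this kind.

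\section{Courant algebroids and double fields}
Throughout, $E$ is a Courant algebroid over a contractible open set $U\subset\mathbb R^d$, with bilinear form $\langle\cdot,\cdot\rangle$, Dorfman product $\circ$ and anchor $\rho$. The operator $D$ is defined by $\langle Df,V\rangle=\rho(V)f$. We use the standard identities
\eq{\label{anchor}
\rho(V\circ W)=[\rho(V),\rho(W)]\;,\qquad \rho(Df)=0\;.
}

\subsection{The Dorfman product in terms of Poisson brackets}
Choose a frame $e_A$ with constant metric $\eta_{AB}$. Write $\rho(e_A)=\rho^i_A(x)\partial_i$, and let $F_{ABC}(x)=\langle e_A\circ e_B,e_C\rangle$ be the fluxes. Let $\cM$ be the supermanifold with even coordinates $x^i,x^*_i$, odd coordinates $\zeta^A$ and Poisson brackets
\eq{
\{x^*_i,x^j\}=\delta_i^j\;,\qquad\{\zeta^A,\zeta^B\}=\eta^{AB}\;.
}
We identify a section $V$ with the function $V_A\zeta^A$ and set
\eq{
\theta=\rho^i_A\,\zeta^Ax^*_i-\tfrac16F_{ABC}\,\zeta^A\zeta^B\zeta^C\;.
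}
\begin{thm}[Roytenberg \cite{Roy}]\label{roy}
One has $\{\theta,\theta\}=0$, and for $f\in C^\infty(U)$ and $V,W\in\Gamma(E)$,
\begin{align*}
\{V,W\}&=\langle V,W\rangle\;,&\{\theta,f\}&=Df\;,\\
\{\{\theta,V\},W\}&=V\circ W\;,&\{\{\theta,V\},f\}&=\rho(V)f\;.
\end{align*}
\end{thm}
If $E=A\oplus A^*$ comes from a Lie bialgebroid, $\cM$ is the Drinfel'd double $T^*\Pi A$.

\subsection{$\alpha'$-corrections with fluxes}
From now on $t=\alpha'$, and all maps are extended linearly in $t$. Let $J_V$ be the Jacobian matrix of $\rho(V)$, with entry $\partial_l\,\rho(V)^k$ in row $k$ and column $l$.
\begin{defn}\label{corr}
The \emph{corrected operations} of $E$ are
\eq{
\langle V,W\rangle_t&=\langle V,W\rangle-t\tr(J_VJ_W)\;,\\
V\circ_tW&=V\circ W-t\tr\bigl((DJ_V)J_W\bigr)\;,
}
and $[V,W]_t=\frac12(V\circ_tW-W\circ_tV)$.
\end{defn}
For constant anchor and $F=0$, put $\partial_M=\rho_M^i\partial_i$. Then $\rho(Df)=0$ is the strong constraint, and Definition \ref{corr} is \eqref{HSZ}. This covers every solution of the constraint, including the solution $\tilde\partial^i=\pi^{ij}\partial_j$ of \cite{D1,D2}. The definition does not involve the frame $e_A$, so it also expresses \eqref{HSZ} in $x$-dependent generalized frames, where fluxes appear.

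By \eqref{anchor}, the anchor of $V\circ_tW$ is $[\rho(V),\rho(W)]$. Differentiating this vector field gives
\eq{\label{jac}
J_{V\circ_tW}=\rho(V)J_W-\rho(W)J_V-[J_V,J_W]\;.
}

\section{Exact deformation of the metric and C-bracket}
Equation \eqref{jac} suggests looking for odd functions whose bracket is the trace form of $\gl_d$ and whose derived bracket is the commutator, up to signs. We find them on the big cell of the flag manifold of $\mathbb R^d$.

\subsection{Flag variables}
Let $N$ be the group of lower triangular $d\times d$ matrices with unit diagonal, with the entries $y^\alpha$ below the diagonal as coordinates. Put
\eq{
\cW=T^*\Pi TN\times\mathbb R^{0|d}\;.
}
It has even coordinates $y^\alpha,y^*_\alpha$ and $d(d-1)+d=d^2$ odd coordinates $\kappa^\alpha,\kappa^*_\alpha,\chi_i$. We define
\eq{
\{y^*_\alpha,y^\beta\}=\{\kappa^*_\alpha,\kappa^\beta\}=\delta_\alpha^\beta\;,\qquad
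\{\chi_i,\chi_j\}=-t\,\delta_{ij}\;,\qquad\theta_N=\kappa^\alpha y^*_\alpha\;.
}
Given a vector field $X$, a one-form $\omega$ and a diagonal matrix $\lambda$ of functions on $N$, write
\eq{
(X,\omega,\lambda)=X^\alpha\kappa^*_\alpha-t\,\omega_\alpha\kappa^\alpha+\textstyle\sum_i\lambda_{ii}\chi_i\;.
}
Let $w,w'$ be two such functions. Then $\{\theta_N,w\}=X^\alpha y^*_\alpha+\kappa^\alpha\partial_\alpha w$, and its bracket with $w'$ is $X^\alpha\partial_\alpha w'-X'^\alpha\partial_\alpha w+\kappa^\alpha\{\partial_\alpha w,w'\}$. Therefore
\eq{\label{triples}
\{w,w'\}&=-t\bigl(\omega(X')+\omega'(X)+\tr\lambda\lambda'\bigr)\;,\\
\{\{\theta_N,w\},w'\}&=\bigl([X,X'],\ \mathcal L_X\omega'-\iota_{X'}d\omega+\tr(\lambda'd\lambda),\ X\lambda'-X'\lambda\bigr)\;.
}

Let $\mu=g^{-1}dg$ be the Maurer--Cartan form of $N$. For $a\in\gl_d$, split the matrix function $\bar a=g^{-1}ag$ into strictly lower, diagonal and strictly upper parts, $\bar a=\bar a_-+\bar a_0+\bar a_+$. Define
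\eq{
\Psi(a)=(v_a,\omega_a,\bar a_0)\;,\qquad\mu(v_a)=\bar a_-\;,\qquad\omega_a=\tr(\bar a\mu)\;.
}
For $d=2$, for example,
\begin{align*}
\Psi(a)={}&\bigl(a_{21}+(a_{22}-a_{11})y-a_{12}y^2\bigr)\kappa^*-t\,a_{12}\kappa\\
&+(a_{11}+a_{12}y)\chi_1+(a_{22}-a_{12}y)\chi_2\;.
\end{align*}
The next lemma is the classical form of the free field realization of Wakimoto and Feigin--Frenkel \cite{Wa,Fr}. See \cite{LM,SXZ} for the corresponding Courant algebroids over flag manifolds. We include a direct proof.

\begin{lem}\label{wak}
For $a,b\in\gl_d$,
\[
\{\Psi(a),\Psi(b)\}=-t\tr(ab)\;,\qquad\{\{\theta_N,\Psi(a)\},\Psi(b)\}=-\Psi([a,b])\;.
\]
\end{lem}
\begin{proof}
The first identity follows from \eqref{triples} and $\tr(ab)=\tr(\bar a_+\bar b_-+\bar b_+\bar a_-+\bar a_0\bar b_0)$. For the second we use
\begin{align*}
d\bar a&=[\bar a,\mu]\;,\\
\mu([X,X'])&=X\mu(X')-X'\mu(X)+[\mu(X),\mu(X')]\;,
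\end{align*}
which imply $d\omega_a(X,X')=\tr\bigl(\bar a[\mu(X),\mu(X')]\bigr)$. We have
\begin{align*}
v_a\bar b-v_b\bar a+[\bar a_-,\bar b_-]&=[\bar b,\bar a_-]-[\bar a,\bar b_-]+[\bar a_-,\bar b_-]\\
&=-[\bar a,\bar b]+[\bar a-\bar a_-,\bar b-\bar b_-]\;.
\end{align*}
The last commutator is strictly upper triangular. The strictly lower part of the equation thus gives $[v_a,v_b]=-v_{[a,b]}$, and the diagonal part gives $v_a\bar b_0-v_b\bar a_0=-[\bar a,\bar b]_0$.

It remains to evaluate the one-form in \eqref{triples} on a vector $Y$. With $u=\mu(Y)$ we get
\begin{align*}
&d\omega_b(v_a,Y)+Y\tr(\bar b\bar a_-)-d\omega_a(v_b,Y)+\tr(\bar b_0\,Y\bar a_0)\\
&\quad=\tr\Bigl(\bar b[\bar a_-,u]+[\bar b,u]\bar a_-+\bar b_+[\bar a,u]+\bar b_-[\bar a,u]+\bar b_0[\bar a,u]\Bigr)\;.
\end{align*}
The first two terms cancel under the trace. The others add up to $\tr(\bar b[\bar a,u])=-\omega_{[a,b]}(Y)$.
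\end{proof}

\subsection{The star-commutator}
Let $z^I$ run through the coordinates of $\cM\times\cW$. The Poisson tensor $P^{IJ}=\{z^I,z^J\}$ is even, constant and of degree one in $t$. It defines the usual associative Moyal--Weyl product
\eq{\label{moyal}
f\star g=f\exp\bigl(\tfrac t2\mathcal P\bigr)g\;,\qquad\mathcal P=\overleftarrow{\partial_I}\,P^{IJ}\,\overrightarrow{\partial_J}\;.
}
We take the star-commutator with the ordinary Koszul sign,
\eq{
\{f,g\}^\star=f\star g-(-1)^{|f||g|}g\star f=2f\sinh\bigl(\tfrac t2\mathcal P\bigr)g\;.
}
Suppose that $f$ has degree at most one in the momenta $x^*,y^*$, and that $g$ is independent of them and has degree at most one in the odd coordinates. In a non-zero term of $f\mathcal P^kg$, each factor $\mathcal P$ differentiates either $f$ by a momentum or $g$ by an odd coordinate. Each of these can happen only once, so $k\leq2$. For such $f$ and $g$ we conclude that
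\eq{\label{trunc}
\{f,g\}^\star=t\{f,g\}\;.
}

\subsection{The metric and the C-bracket}
We lift sections and the generating function to $\cM\times\cW$ by
\eq{
\widehat V=V+\Psi(J_V)\;,\qquad\widehat\theta=\theta+\theta_N\;.
}
\begin{thm}\label{main}
For every Courant algebroid $E$ over $U$, the product \eqref{moyal} satisfies
\eq{\label{exact}
\{\widehat V,\widehat W\}^\star&=t\,\langle V,W\rangle_t\;,\\
\{\{\widehat\theta,\widehat V\}^\star,\widehat W\}^\star&=t^2\,\widehat{V\circ_tW}\;.
}
In particular, the skew part of the second line is $t^2$ times the lift of the corrected C-bracket.
\end{thm}
\begin{proof}
Equation \eqref{trunc} applies to all three commutators, so it suffices to compute Poisson brackets. The first line follows from Theorem \ref{roy} and Lemma \ref{wak}. For the second, expand $\Psi(J_V)=J_V^c\Psi_c$ in a basis of $\gl_d$. Then
\[
\{\widehat\theta,\widehat V\}=\{\theta,V\}+(DJ_V^c)\Psi_c+J_V^c\{\theta_N,\Psi_c\}\;.
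\]
The brackets of the three summands with $\widehat W$ are, in order,
\[
V\circ W+\Psi(\rho(V)J_W)\;,\quad-t\tr\bigl((DJ_V)J_W\bigr)-\Psi(\rho(W)J_V)\;,\quad-\Psi([J_V,J_W])\;.
\]
By \eqref{jac}, their sum is the lift of $V\circ_tW$.
\end{proof}
The lift is injective and $\{\widehat\theta,\widehat\theta\}=0$. The Jacobi identity of the Poisson bracket therefore gives the Leibniz identity for $\circ_t$, as well as
\eq{\label{inv}
\rho(Z)\langle V,W\rangle_t=\langle Z\circ_tV,W\rangle_t+\langle V,Z\circ_tW\rangle_t\;.
}
So Definition \ref{corr} is a consistent deformation for all anchors and fluxes.

\subsection{Uncorrected lifts}
In Theorem \ref{main}, the corrections are carried by the lifts and the Poisson tensor. In \cite{D2} they come from the product alone. This can also be achieved exactly, if one expands in the string length.

\begin{thm}\label{plain}
Suppose that $\rho$ vanishes nowhere, as for the double of $(TM,T^*M)$ with any Poisson tensor. Put $t=s^2$. There is an associative, parity-preserving, bidifferential star product $\bullet$ on $C^\infty(\cM\times\cW)[[s]]$ whose graded commutator satisfies
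\eq{
\frac1t\{V,W\}^\bullet&=\langle V,W\rangle_t\;,\\
\frac1{2t^2}\Bigl(\{\{\theta,V\}^\bullet,W\}^\bullet-\{\{\theta,W\}^\bullet,V\}^\bullet\Bigr)&=[V,W]_t\;.
}
\end{thm}
\begin{proof}
Substitute $(sy^*,s\kappa^*,s\chi)$ for $(y^*,\kappa^*,\chi)$. This turns $\star$ into the Moyal--Weyl product $\star'$ that is unchanged on $\cM$ and has
\[
\{y^*_\alpha,y^\beta\}^{\star'}=\{\kappa^*_\alpha,\kappa^\beta\}^{\star'}=s\,\delta^\beta_\alpha\;,\qquad\{\chi_i,\chi_j\}^{\star'}=-s^2\delta_{ij}\;.
\]
It is still a deformation of the pointwise product. The function $\Psi(a)$ becomes $s\Psi'(a)$, with $\Psi'(a)$ polynomial in $s$. Hence \eqref{exact} holds for $\star'$ with the lifts $V+s\Psi'(J_V)$ and $\theta+s\theta_N$.

Let $E_{kl}$ be the matrix units and $|\rho|^2=\sum_{A,i}(\rho_A^i)^2$. Define differential operators
\begin{align*}
T_1h&=\sum_{k,l}\Psi'(E_{kl})\,\frac{\partial}{\partial x^l}\Bigl(\rho^k_A\eta^{AB}\frac{\partial h}{\partial\zeta^B}\Bigr)\;,\qquad
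\Delta=\frac1{|\rho|^2}\sum_{A,i}\rho^i_A\frac{\partial}{\partial\zeta^A}\frac{\partial}{\partial x^*_i}\;,\\
T&=1+s\bigl(T_1+(\theta_N-T_1\theta)\Delta\bigr)\;.
\end{align*}
For $f\in C^\infty(U)$ we have $T_1f=\Delta f=\Delta V=0$, $T_1V=\Psi'(J_V)$ and $\Delta\theta=1$. Thus $T$ is even and invertible, and
\[
Tf=f\;,\qquad TV=V+s\Psi'(J_V)\;,\qquad T\theta=\theta+s\theta_N\;.
\]
The product $h\bullet h'=T^{-1}(Th\star'Th')$ has the stated properties.
\end{proof}

\begin{rem}\label{block}
Suppose that the image of $\rho$ lies in the span of $\partial_1,\dots,\partial_r$. Then the last $d-r$ rows of $J_V$ vanish, and Definition \ref{corr} and \eqref{jac} remain valid with $J_V$ replaced by its upper left $r\times r$ block. Both theorems then hold with $\gl_r$ in place of $\gl_d$, that is, with $r^2$ additional odd coordinates.
\end{rem}

\section{The minimal number of odd coordinates}
We now show that no smaller odd dimension is possible, even if only the bilinear form is to be reproduced. In this section we assume
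\eq{\label{reg}
\rho(E_x)=\operatorname{span}(\partial_1,\dots,\partial_r)\quad\text{for all }x\in U\;,
}
and we put $m=\rk E+r^2$. Condition \eqref{reg} holds with $r=d$ if the anchor is surjective. For any $E$, it holds in Frobenius coordinates near a point where the rank of the anchor is locally constant.

\subsection{Realizations of the metric}
Let $\cA$ be the algebra of complex smooth functions on a supermanifold with $n$ odd and any finite number of even coordinates. By a \emph{star product} we mean an associative $\C[[s]]$-bilinear product $f\star g=fg+\sum_{k\geq1}s^kC_k(f,g)$ on $\cA[[s]]$, with unit $1$ and bidifferential $C_k$. We do not prescribe its Poisson tensor, and it need not preserve parity.

\begin{defn}
Let $t=s^q$ for an integer $q\geq1$. Take a star product and linear maps $V\mapsto\widehat V$, $f\mapsto\widehat f$ from $\Gamma(E)$ and $C^\infty(U)$ to $\cA[[s]]$, with $\widehat1=1$. These data form an \emph{exact realization} if
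\eq{\label{real}
\widehat V\star\widehat W+\widehat W\star\widehat V=t\,\widehat{\langle V,W\rangle_t}\;.
}
They form a \emph{first-order realization} if $s=t$, each $\widehat V$ is odd modulo $t$, and \eqref{real} holds modulo $t^3$. A realization is \emph{even} if $\star$ preserves parity, the $\widehat V$ are odd and the $\widehat f$ are even.
\end{defn}
The accuracy required of a first-order realization is that of \cite{D1,D2}.

\begin{thm}\label{bound}
Assume \eqref{reg}.
\begin{enumerate}
\item[(i)] Every even realization, exact or first-order, has $n\geq\rk E+r^2$. This bound is attained.
\item[(ii)] Every realization, exact or first-order, has $n\geq2\lfloor m/2\rfloor$.
\item[(iii)] If $r\geq2$, no first-order realization satisfies $\widehat{fV}\equiv\widehat f\,\widehat V$ modulo $t$ for all $f$ and $V$, whatever $n$ is.
\end{enumerate}
\end{thm}
Uncorrected lifts satisfy the congruence in (iii). For $r\geq2$, Theorem \ref{plain} therefore cannot hold with integer powers of $\alpha'$ only. On a Drinfel'd double, $n=\rk E$ is even, so (i) and (ii) give the following.

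\begin{cor}
Let $E=A\oplus A^*$ satisfy \eqref{reg}. For $r\geq2$ there is no realization on $T^*\Pi A$, exact or first-order. For $r=1$ there is no even one.
\end{cor}
Thus for $d\geq2$ the bracket of \cite{D1,D2}, evaluated on generalized vectors, is not the anticommutator of any associative star product.

The proof of Theorem \ref{bound} has two steps. We first extract $m$ Clifford generators from \eqref{real}, and then bound the number of Clifford generators that a star product can contain.

\subsection{Clifford generators}
Let $i,j,k,l$ run from $1$ to $r$. The sections $e^k=Dx^k$ are mutually orthogonal and have zero anchor. Choose $e_j'$ with $\rho(e_j')=\partial_j$ and put $e_j=e_j'-\frac12\langle e_j',e_k'\rangle e^k$. Then $\langle e_j,e_l\rangle=0$ and $\langle e_j,e^k\rangle=\delta_j^k$. Since $U$ is contractible, the orthogonal complement of these $2r$ sections has a frame $u_a$ with $\langle u_a,u_b\rangle=\pm\delta_{ab}$. From $\rho(u_a)x^k=\langle u_a,e^k\rangle=0$ and \eqref{reg} we get $\rho(u_a)=0$.

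Adjoin $\sigma=s^{1/2}$, and let $\cB=(\cA[[\sigma]],\star)$. In $\cB[\sigma^{-1}]$ consider $X^i=\widehat{x^i}$ and the $m$ elements
\eq{\label{gens}
\varepsilon_j=t^{-1}\widehat{e_j}\;,\qquad\varepsilon^k=\widehat{e^k}\;,\qquad\nu_a=t^{-1/2}\widehat{u_a}\;,\qquad\Phi^i_j=t^{-1}\widehat{x^ie_j}\;.
}
Among these sections only the $x^ie_j$ have non-zero Jacobian. By \eqref{real}, the anticommutators of the elements \eqref{gens} are
\eq{\label{rel}
[\varepsilon_j,\varepsilon^k]_+&=\delta_j^k\;,\qquad\quad[\nu_a,\nu_b]_+=\pm\delta_{ab}\;,\\
[\Phi^i_j,\varepsilon^k]_+&=\delta^k_jX^i\;,\qquad[\Phi^i_j,\Phi^k_l]_+=-\delta^i_l\delta^k_j\;,
}
and all others vanish. For a first-order realization these relations hold modulo $t\cB$.

\begin{lem}\label{cliff}
Suppose these relations hold in a unital associative complex algebra, and put $\psi^i_j=\Phi^i_j-X^i\varepsilon_j$. Then $[\psi^i_j,\psi^k_l]_+=-\delta^i_l\delta^k_j$, and there are linear combinations $\gamma_1,\dots,\gamma_m$ of the $\varepsilon_j,\varepsilon^k,\nu_a,\psi^i_j$ with $[\gamma_a,\gamma_b]_+=2\delta_{ab}$.
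\end{lem}
\begin{proof}
With $[\cdot,\cdot]$ the ungraded commutator, associativity gives
\[
[[a,b]_+,c]+[[b,c]_+,a]+[[c,a]_+,b]=0\;.
\]
Take $a=\Phi^i_j$ and $b=\varepsilon^j$, without summation. For $c=\varepsilon_l$ or $c=\nu_a$ we get $[X^i,c]=0$. For $c=\varepsilon^j$ we get $2[X^i,\varepsilon^j]=0$. For $c=\Phi^k_l$ we get
\[
[X^i,\Phi^k_l]+\delta^j_l[X^k,\Phi^i_j]=0\;.
\]
If $r\geq2$ we choose $j\neq l$, and if $r=1$ the two terms are equal. In both cases $[X^i,\Phi^k_l]=0$.

So $X^i$ commutes with all $\varepsilon$, $\nu$ and $\Phi$, and hence with the $X^k$. It follows that $\psi^i_j$ anticommutes with all $\varepsilon$ and $\nu$, and that $[\psi^i_j,\psi^k_l]_+=[\Phi^i_j,\Phi^k_l]_+$. The anticommutators of the $m$ elements $\varepsilon,\nu,\psi$ now form a constant non-degenerate symmetric matrix, which we diagonalize over $\C$.
\end{proof}

\subsection{A dimension count}
The $\gamma_a$ may have poles in $\sigma$, so we cannot simply set $\sigma=0$. We use instead a rank argument over a skew field, of a kind familiar from ring theory. Call a unital $\C[[\sigma]]$-subalgebra $\cB'\subset\cB[\sigma^{-1}]$ \emph{bounded} if $\cB'\subset\sigma^{-c}\cB$ for some $c$.

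\begin{lem}\label{count}
Let $\cB'$ be bounded, and let $\gamma_1,\dots,\gamma_m\in\cB'$ satisfy $[\gamma_a,\gamma_b]_+\equiv2\delta_{ab}$ modulo $\sigma\cB'$. Then $n\geq2\lfloor m/2\rfloor$. If moreover $\star$ preserves parity, $\cB'$ is a graded subalgebra and the $\gamma_a$ are odd, then $n\geq m$.
\end{lem}
\begin{proof}
Fix a point of the body, with even coordinates $z$ centred at it. Expand functions in the $2^n$ monomials in the odd coordinates and take Taylor series of coefficients. This maps differential operators on $\cA$ homomorphically to $2^n\times2^n$ matrices over $\mathcal D=\C[[z]][\partial_z]$. The ring $\mathcal D$ is a Noetherian domain, because its associated graded ring for the order filtration is a polynomial ring over $\C[[z]]$. Every Noetherian domain has a skew field of fractions \cite[Ch.~6]{GW}. Call it $\mathbb F$; the constants $\C$ are central in it. With $\sigma$ central, $\mathbb K=\mathbb F((\sigma))$ is a skew field, and the non-zero one-sided ideals of $\mathbb O=\mathbb F[[\sigma]]$ are the $\sigma^k\mathbb O$.

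For $b\in\cB'$, the operators $L_b=b\star\cdot$ and $R_b=\cdot\star b$ are Laurent series in $\sigma$ of differential operators. They thus give matrices with entries in $\sigma^{-c}\mathbb O$, acting on the right vector space $\mathbb K^{2^n}$. By associativity,
\[
L_aL_b=L_{a\star b}\;,\qquad R_aR_b=R_{b\star a}\;,\qquad L_aR_b=R_bL_a\;.
\]
The right $\mathbb O$-module $\Lambda=\sum_{a,b\in\cB'}L_aR_b\,\mathbb O^{2^n}$ is stable under these operators and satisfies
\[
\mathbb O^{2^n}\subset\Lambda\subset\sigma^{-2c}\,\mathbb O^{2^n}\;.
\]
As $\mathbb O$ is a principal ideal domain, $\Lambda$ is free of rank $2^n$. So $H=\Lambda/\sigma\Lambda$ has dimension $2^n$ over $\mathbb F$. It carries commuting $\mathbb F$-linear left and right actions of $\cB'/\sigma\cB'$.

If $\mathrm{Mat}_p(\C)$ acts unitally and $\mathbb F$-linearly on $H$, its diagonal matrix units split $H$ into $p$ isomorphic subspaces, so $p\leq2^n$. Let $k=\lfloor m/2\rfloor$. The complex Clifford algebra on $2k$ generators is $\mathrm{Mat}_{2^k}(\C)$. The left and right actions of $\gamma_1,\dots,\gamma_{2k}$ together give an action of $\mathrm{Mat}_{4^k}(\C)$, whence $2k\leq n$.

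Under the additional hypotheses, the parity operator $\varpi$ preserves $\Lambda$ and anticommutes with all $L_{\gamma_a}$ and $R_{\gamma_a}$. The $2m$ operators $L_{\gamma_a}$ and $\sqrt{-1}\,R_{\gamma_a}\varpi$ on $H$ then anticommute pairwise and square to one. They give an action of $\mathrm{Mat}_{2^m}(\C)$, whence $m\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
For an exact realization, apply Lemma \ref{cliff} in $\cB[\sigma^{-1}]$. The $\C[[\sigma]]$-span of the $2^m$ ordered monomials in the $\gamma_a$ is a bounded subalgebra $\cB'$, and Lemma \ref{count} applies.

For a first-order realization, let $\cB'$ be generated by $\cB$ and the elements \eqref{gens}. Each of these elements $w$ has the form $t^{-c}(\text{odd}+\mathcal O(t))$ with $c\leq1$. Since $\star$ is the pointwise product modulo $t$,
\[
w\star b-\varpi(b)\star w\in\cB\qquad\text{for all }b\in\cB\;.
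\]
The anticommutators of the elements \eqref{gens} also lie in $\cB$. By induction on the number of factors from \eqref{gens}, every word in the generators is a left $\cB$-linear combination of ordered monomials without repetitions. Hence $\cB'\subset t^{-m}\cB$ is bounded. The relations \eqref{rel} hold exactly in $\cB'/\sigma\cB'$. Lemma \ref{cliff}, applied in this quotient, provides the elements needed for Lemma \ref{count}.

If the realization is even, then in both cases $\cB'$ is graded and the $\gamma_a$ are odd. This proves the bounds in (i) and (ii). Theorem \ref{main} and Remark \ref{block} give an even realization with $n=m$, which is both exact and first-order.

Under the hypothesis of (iii), the elements $\psi^i_j=t^{-1}\bigl(\widehat{x^ie_j}-\widehat{x^i}\star\widehat{e_j}\bigr)$ lie in $\cB$. The algebra $\cB'/\sigma\cB'$ is non-zero, since a bounded algebra cannot contain $\sigma^{-1}$. The image of $\cB$ in it is a quotient of the supercommutative algebra $\cA$, so every commutator in this image is nilpotent. But by Lemma \ref{cliff}, the images of $\psi^1_1$ and $\psi^2_2$ anticommute and square to $-\frac12$, so their commutator is invertible. This is a contradiction.
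\end{proof}

To sum up, for DFT with fields depending on $d$ coordinates, a parity-preserving star product needs $d^2+2d$ odd coordinates to give the corrected metric, even to first order. With that number it can give both the metric and the C-bracket exactly.

\section{Outlook: Deformations of the Atiyah algebra}
Deser \cite{D2} ends by asking how $B$-, $\beta$- and linear transformations deform. We can answer this for a fixed solution of the strong constraint. Let $E=TU\oplus T^*U$ be the standard Courant algebroid. An element $\delta_0$ of its Atiyah algebra acts by
\eq{
\delta_0(X+\omega)=\mathcal L_v(X+\omega)+\iota_XB+\iota_\omega\beta+CX-C^{\mathsf T}\omega\;,
}
with a vector field $v$, a two-form $B$, a bivector $\beta$ and an endomorphism field $C$. Call $\delta_0$ \emph{deformable} if there are linear maps $\delta=\delta_0+t\delta_1$ on sections and $\delta=v+t\delta_1'$ on functions such that
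\eq{\label{isom}
\langle\delta V,W\rangle_t+\langle V,\delta W\rangle_t\equiv\delta\langle V,W\rangle_t\pmod{t^2}\;.
}
Deformed diffeomorphisms and $B$-shifts were found in \cite{HZ}. No other elements occur.

\begin{prop}
The element $\delta_0$ is deformable if and only if $\beta=0$ and $C=0$. In that case \eqref{isom} can be satisfied exactly.
\end{prop}
\begin{proof}
If $\beta=0$ and $C=0$, take $\delta W=v\circ_tW+\iota_{\rho(W)}B$ and $\delta_1'=0$. Then \eqref{isom} holds exactly, by \eqref{inv} and because one-forms have zero Jacobian.

Conversely, after subtracting this solution we may assume $v=0$ and $B=0$. The coefficient of $t$ in \eqref{isom} reads
\[
\langle\delta_1V,W\rangle+\langle V,\delta_1W\rangle-\delta_1'\langle V,W\rangle=\tr\bigl(J_{\delta_0V}J_W+J_VJ_{\delta_0W}\bigr)\;.
\]
Move an arbitrary point of $U$ to the origin. If $V$ and $W$ vanish there and $\langle V,W\rangle=0$ identically, the left side vanishes at the origin. For the linear vector fields with Jacobians $a$ and $1$, this gives $2\tr(C(0)a)=0$ for all $a$, so $C(0)=0$. For $V=x^l\partial_i$ and $W=x^idx^k$ with $i\neq k$, it gives $\beta^{kl}(0)=0$. If $d=1$, then $\beta$ vanishes anyway.
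\end{proof}
This does not conflict with $O(d,d)$-invariance, because a constant $\beta$-transformation in DFT also acts on the coordinates and changes the solution of the strong constraint.

Two questions are not settled here. Our constructions use a chart, as \eqref{HSZ} does. In view of \cite{Br}, we expect their gluing over the flag bundle of a manifold to be governed by the first Pontryagin class. Also, the lifts depend on the chosen solution of the strong constraint. We do not know whether a single lift, with finitely many coordinates, can satisfy \eqref{exact} for all solutions at once.

\end{document}
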